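\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\set}[2]{\{#1\,;\,#2\}}
\newcommand{\seq}[2]{\langle #1\,;\,#2\rangle}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\power}{\mathcal{P}}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{A short proof of capturing at the least measurable cardinal}
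\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habi\v{c} and Honz\'{\i}k showed that a \((\kappa+2)\)-strong cardinal \(\kappa\) can be
turned into the least measurable cardinal while some normal ultrapower contains
\(\power(\kappa^+)\). We give a short proof which relies only on standard facts about
forcing and elementary embeddings. The same argument gives their version for
\(2^\kappa=\lambda\), now for every regular \(\lambda\geq\kappa^{++}\).
\end{abstract}
\keywords{Capturing property, least measurable cardinal, normal measure, ladder system}
\subjclass[2020]{03E55, 03E35}
\maketitle

\section{Introduction}

The ultrapower by a normal measure on \(\kappa\) contains every subset of \(\kappa\), but
not the measure. When \(2^\kappa>\kappa^+\) there is room between these two facts, and
Steel asked whether such an ultrapower can contain every subset of \(\kappa^+\).
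Cummings~\cite{Cum93} proved that it can, and that the consistency strength is exactly a
\((\kappa+2)\)-strong cardinal. The following terminology comes from Habi\v{c} and
Honz\'{\i}k~\cite{HH}.

\begin{definition}
The \emph{capturing property} \(\CP(\kappa,\mu)\) says that \(\power(\mu)\in\Ult(V,U)\)
for some normal measure \(U\) on \(\kappa\). We write \(\CP(\kappa,{<}\lambda)\) if one
measure works for all \(\mu<\lambda\).
\end{definition}

Our aim is a simpler proof of their theorem that capturing is possible at the least
measurable cardinal. (Their other main result, on a local form of capturing, is
independent of this one and is not treated here.)

\begin{mainthm}[Habi\v{c}--Honz\'{\i}k]\label{main:one}
Every \((\kappa+2)\)-strong cardinal \(\kappa\) is the least measurable cardinal of some
forcing extension satisfying \(\CP(\kappa,\kappa^+)\) and \(2^\kappa=\kappa^{++}\).
\end{mainthm}

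Call \(\kappa\) \emph{\(H_\lambda\)-strong} if it is the critical point of an elementary
embedding \(j\colon V\to M\) with \(H_\lambda\subseteq M\). The next theorem is proved
in~\cite{HH} under the further assumption that \(\lambda\) is not the successor of a
cardinal of cofinality below \(\kappa\). One construction will give both theorems.

\begin{mainthm}\label{main:two}
Assume GCH, let \(\lambda\geq\kappa^{++}\) be regular, and let \(\kappa\) be
\(H_\lambda\)-strong. Then \(\kappa\) is the least measurable cardinal of some forcing
extension satisfying \(\CP(\kappa,{<}\lambda)\) and \(2^\kappa=\lambda\).
\end{mainthm}

We keep the central idea of~\cite{HH}, which is due to Apter and
Shelah~\cite{AS1,AS2}. One adds a Cohen matrix subject to promises along a system of
ladders. The promises destroy measurability, but they become harmless once the ladders
can be made disjoint. The simplification comes from three changes.

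\begin{enumerate}
\item We add the ladders directly, by initial segments that can be made disjoint. A single
descending \(\omega\)-sequence of conditions then destroys measurability. This replaces
the nonreflecting stationary set, the \(\clubsuit\)-sequence, the disjointification lemma
and the Knaster argument, along with the cardinal arithmetic they require.
\item At \(\kappa\) itself we do not force the ladders, and we shoot no club. A ladder
system generic over the target model can simply be constructed, and the construction makes
it disjoint modulo finite sets.
\item The generic for the image of Cohen forcing is read off from a reduced power of Cohen
forcing. This replaces the preparations imported from~\cite{Cum93} and~\cite{Hon}, the
term forcing, and the factorization through a second ultrapower.
\end{enumerate}

The third change is a variant of Woodin's idea of forcing with an ultrapower of the Cohen
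poset (see~\cite[Section 25]{Cum10}). Honz\'{\i}k~\cite{Hon} uses lottery sums of such
ultrapowers, and Ben Shalom~\cite{BS} shows, by a longer argument, that in some cases no
extra forcing is needed. We also use Woodin's surgery, in a form close to the second proof
in~\cite{Gol}, together with the known trick of using it to represent the generators of
the embedding (as in~\cite{BZ}). This step is proved in full below.

There is another route to the consistency statement. As reported in~\cite{HH}, Cummings
observed that \(\kappa\) is the only measurable cardinal in a model of Friedman and
Magidor~\cite{FM} where capturing holds; see~\cite{BK} for a related model. These
constructions start from a minimal extender model, so they do not give
Main Theorem~\ref{main:one} over an arbitrary ground model.

\section{Capturing at the least measurable cardinal}

The ultrapower we are after must have the same \(H_\lambda\) as the universe and yet
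believe that \(\kappa\) is not measurable. We therefore look for a poset which destroys
measurability from the point of view of the target model, but is just Cohen forcing from
the outside.

\subsection{Three posets}

A poset is \emph{\({\leq}\mu\)-strategically closed} if, in the game of building a
descending sequence of length \(\mu+1\), the player who moves at even and limit stages has
a strategy for always being able to move. It is \emph{\({<}\delta\)-strategically closed}
if this holds for all \(\mu<\delta\). We take \(\Add(\gamma,\lambda)\) to consist of the
partial functions from \(\lambda\times\gamma\) to \(\gamma\) of size less than \(\gamma\).
In this subsection \(\gamma<\lambda\) are uncountable regular cardinals.

A \emph{ladder} is a set of ordinals of order type \(\omega\). A family of ladders is
\emph{free} if its members can be made pairwise disjoint by removing finitely many points
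from each. We write \(x\subseteq^* a\) if \(x\setminus a\) is finite. Note that a ladder
which is not contained in an ordinal \(\eta\) has finite intersection with \(\eta\).

\begin{definition}
A condition in \(\S_\lambda\) is a pair \(s=(\eta_s,X_s)\), where \(\eta_s<\lambda\) and
\(X_s\) is a free family of ladders contained in \(\eta_s\). We let \(t\leq s\) if
\(\eta_t\geq\eta_s\) and \(X_s=\set{x\in X_t}{x\subseteq\eta_s}\). The union of the
families \(X_s\) in the generic filter is denoted by \(\dot X\).
\end{definition}

A descending sequence in \(\S_\lambda\) is \emph{continuous} if each term with limit index
is the coordinatewise union of the earlier terms.

\begin{lemma}\label{lem:chain}
If \(\seq{(\eta_\nu,X_\nu)}{\nu<\delta}\) is a continuous descending sequence in
\(\S_\lambda\), where \(\delta\leq\lambda\), then \(\bigcup_{\nu<\delta}X_\nu\) is free.
Consequently \(\S_\lambda\) is \({<}\lambda\)-strategically closed.
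\end{lemma}

\begin{proof}
By continuity, each ladder of the union lies in \(X_0\) or in some
\(X_{\nu+1}\setminus X_\nu\). Make the ladders in each of these families disjoint, and in
the second case also remove their finitely many points below \(\eta_\nu\). Different
families now occupy disjoint intervals. The strategy is to take unions at limit stages.
\end{proof}

A \emph{matrix} is a function \(p\colon a_p\times\rho_p\to\gamma\), where
\(a_p\in[\lambda]^{<\gamma}\) and \(\rho_p<\gamma\); for the empty matrix we put
\(a_p=\rho_p=\emptyset\). Its \emph{columns} are indexed by \(a_p\), and its \emph{row}
\(\alpha\) is the function \(\xi\mapsto p(\xi,\alpha)\). A function \emph{splits} a ladder
\(x\) if it is zero at infinitely many points of \(x\) and nonzero at infinitely many
points of \(x\).

\begin{definition}
Let \(X\) be a family of ladders in \(\lambda\). The poset \(\A(\gamma,\lambda,X)\)
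consists of all matrices, with \(q\leq p\) if \(q\supseteq p\) and each row
\(\alpha\in[\rho_p,\rho_q)\) of \(q\) splits every \(x\in X\) with \(x\subseteq^* a_p\).
\end{definition}

This is a version of the Apter--Shelah poset in which the promises are implicit. Taking
unions shows that it is \({<}\gamma\)-closed. A condition can always be extended by
adding columns without adding rows.

\begin{lemma}\label{lem:kill}
The iteration \(\S_\lambda*\A(\gamma,\lambda,\dot X)\) adds \(\lambda\) distinct functions
from \(\gamma\) to \(\gamma\), and forces that \(\gamma\) is not measurable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chain}, \(\S_\lambda\) adds no matrices. We may thus work with the dense
set of pairs \((s,p)\) in which \(p\) is a ground model matrix and \(a_p\subseteq\eta_s\).
For such a pair, all ladders \(x\subseteq^* a_p\) of \(\dot X\) already belong to \(X_s\).

After increasing \(\eta_s\), we can add any given columns \(\xi\neq\zeta\) to \(p\). Since
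\(X_s\) is free, some \(u\colon\eta_s\to2\) splits all of its members, and a finite change
arranges \(u(\xi)\neq u(\zeta)\). We can append \(u\rest a_p\) as a new row as often as we
like. So the generic matrix \(\dot g\) is total on \(\lambda\times\gamma\) and has distinct
columns. Let \(\dot Z_\xi\) name the set \(\set{\alpha<\gamma}{\dot g(\xi,\alpha)=0}\).

Suppose that \((s_0,p_0)\) forces \(\dot U\) to be a nonprincipal \(\gamma\)-complete
ultrafilter on \(\gamma\). Given \((s_n,p_n)\), let \(\xi_n=\eta_{s_n}\) and choose an
extension \((s_{n+1},p_{n+1})\) which has \(\xi_n\in a_{p_{n+1}}\) and decides whether
\(\dot Z_{\xi_n}\in\dot U\). The \(\xi_n\) are strictly increasing. Let \(x\) consist of
infinitely many \(\xi_n\) for which the decision is the same, and put
\[
t=\Bigl(\sup_n\xi_n,\ \bigcup_nX_{s_n}\cup\{x\}\Bigr),\qquad q=\bigcup_np_n\,.
\]
The family \(\bigcup_nX_{s_n}\) is free by Lemma~\ref{lem:chain}, and each of its members
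meets \(x\) in a finite set, so \(t\) is a condition. As \(x\) is not contained in any
\(\eta_{s_n}\), the pair \((t,q)\) extends every \((s_n,p_n)\).

Now \(x\in X_t\) and \(x\subseteq a_q\), so \((t,q)\) forces that every row
\(\alpha\geq\rho_q\) of \(\dot g\) splits \(x\). Hence it forces both
\(\bigcap_{\xi\in x}\dot Z_\xi\) and \(\bigcap_{\xi\in x}(\gamma\setminus\dot Z_\xi)\) to
be subsets of \(\rho_q<\gamma\). By the choice of \(x\), it also forces one of them into
\(\dot U\). This is a contradiction.
\end{proof}

If the whole family is free, the promises have no effect. This is the counterpart
of~\cite[Lemma 4]{AS2}.

\begin{lemma}\label{lem:cohen}
If \(\gamma\) is inaccessible and \(X\) is free, then \(\A(\gamma,\lambda,X)\) and
\(\Add(\gamma,\lambda)\) have isomorphic dense subsets.
\end{lemma}

\begin{proof}
Finite changes to the ladders do not alter the poset, so assume that they are pairwise
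disjoint. Partition \(\lambda\) into \(\lambda\) many \emph{blocks}: the members of \(X\)
and the remaining singletons. Call a function from a block \(b\) to \(\gamma\)
\emph{admissible} if it splits \(b\) or \(b\) is a singleton. Let \(T_b\) be the subposet
consisting of the empty matrix and all \(p\) with \(a_p=b\).

The \emph{stem} of a nonempty \(p\in T_b\) is \(p\rest(b\times\rho)\), where \(\rho\geq1\)
is least such that all rows of \(p\) with index at least \(\rho\) are admissible. Thus
\(p\) is a stem followed by an arbitrary sequence of fewer than \(\gamma\) admissible
rows, and \(q\leq p\) exactly when \(q\) has the same stem and its sequence extends that
of \(p\). There are \(\gamma\) many stems and \(\gamma\) many admissible rows, so \(T_b\)
is isomorphic to the tree \({}^{<\gamma}\gamma\).

The conditions \(p\) for which \(a_p\) is a union of blocks are dense. Restriction to the
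blocks is an order embedding of this set into the \({<}\gamma\)-support product of the
\(T_b\). Its range is dense, because admissible rows can be appended until all nontrivial
coordinates have the same height. Finally, the \({<}\gamma\)-support product of
\(\lambda\) copies of \({}^{<\gamma}\gamma\) is a dense subset of
\(\Add(\gamma,\lambda)\).
\end{proof}

The last poset is the reduced power.

\begin{definition}
The poset \(\R(\gamma,\lambda)\) consists of all functions
\(f\colon\gamma\to\Add(\gamma,\lambda)\), with \(f'\leq f\) if
\(f'(\alpha)\supseteq f(\alpha)\) for all sufficiently large \(\alpha<\gamma\).
\end{definition}

\begin{lemma}\label{lem:reduced}
\(\R(\gamma,\lambda)\) is \({\leq}\gamma\)-closed and \((2^\gamma)^+\)-cc.
\end{lemma}

\begin{proof}
Let \(\seq{f_\nu}{\nu<\mu}\) be descending, with \(\mu\leq\gamma\). For \(\alpha<\gamma\)
let \(\delta_\alpha\leq\min(\alpha,\mu)\) be largest such that
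\(\seq{f_\nu(\alpha)}{\nu<\delta_\alpha}\) is \(\subseteq\)-increasing. Since \(\gamma\)
is regular, each \(\nu<\mu\) is below \(\delta_\alpha\) for all large \(\alpha\). So
\(\alpha\mapsto\bigcup_{\nu<\delta_\alpha}f_\nu(\alpha)\) is a lower bound.

A condition can be viewed as a partial function from \(\gamma\times\lambda\times\gamma\)
to \(\gamma\) of size at most \(\gamma\). By the \(\Delta\)-system lemma, among any
\((2^\gamma)^+\) of these there are two which agree on their common domain, and their
union extends both.
\end{proof}

\subsection{Standard facts about lifting embeddings}

Let \(j\colon V\to M\) have critical point \(\kappa\). We say that \(j\) is
\emph{generated by} a set \(I\in M\) if every element of \(M\) has the form \(j(F)(a)\),
where \(a\in I\) and \(F\) is a function on \(V_\kappa\). If \(I\) is an ordinal, functions
on \(\kappa\) suffice. The following three facts can be found
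in~\cite[Sections 7--9 and 15]{Cum10}, apart from Fact~\ref{fact:closure}(2), which is
immediate from the use of nice names.

\begin{fact}\label{fact:lift}
Let \(j\) be generated by \(I\), and let \(H\subseteq\Q\) be generic over \(V\).
\begin{enumerate}
\item If \(H^*\subseteq j(\Q)\) is generic over \(M\) and \(j[H]\subseteq H^*\), then \(j\)
lifts to an embedding \(V[H]\to M[H^*]\), which is again generated by \(I\).
\item If \(\Q\) adds no \(\kappa\)-sequences of ordinals, then \(j[H]\) generates such an
\(H^*\).
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:closure}
Let \(N\) be an inner model of \(W\), and let \(H\) be generic over \(W\) for a poset
\(\Q\in N\).
\begin{enumerate}
\item Suppose that \(N\) is closed under \(\kappa\)-sequences in \(W\). Then so is every
generic extension of \(N\) inside \(W\). If \(\Q\) is \(\kappa^+\)-cc or
\({\leq}\kappa\)-closed in \(W\), then \(N[H]\) is closed under \(\kappa\)-sequences in
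\(W[H]\).
\item If \(\lambda\) is regular and \(\Q\) is \(\lambda\)-cc in \(W\), and
\(\Q\subseteq H_\lambda^W\subseteq N\), then \(H_\lambda^{W[H]}\subseteq N[H]\).
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:easton}
Let \(\P\) be an Easton support iteration whose nontrivial stages are inaccessible and
unbounded in its length. Suppose that the iterand at each such stage \(\gamma\) is forced
to be \({<}\gamma\)-strategically closed and smaller than the next such stage
\(\gamma'\). Then \(|\P_{\gamma+1}|<\gamma'\), and the rest of the iteration is forced to
be \({<}\gamma'\)-strategically closed. If \(\gamma\) is Mahlo and is a nontrivial stage
or the length of \(\P\), then \(\P_\gamma\subseteq V_\gamma\) is \(\gamma\)-cc and keeps
\(\gamma\) inaccessible.
\end{fact}

We also recall the usual construction of a generic for the tail of an iteration.

\begin{lemma}\label{lem:tail}
Let \(j\) be generated by \(I\), let \(\P\subseteq V_\kappa\), and suppose that
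\(j(\P)=\Q*\dot\T\) with \(\Q\in V_{j(\kappa)}^M\). Let \(H\subseteq\Q\) be generic over
\(M\) and lie in a forcing extension \(W\) of \(V\). Assume that, in \(W\), we have
\(|\power(\kappa)^V|\leq\kappa^+\) and \(M[H]\) is closed under \(\kappa\)-sequences.
Assume that, in \(M[H]\), the poset \(\T\) is \({\leq}\mu\)-strategically closed for some
\(\mu\geq|I|+\kappa^+\). Then \(W\) contains a \(\T\)-generic filter over \(M[H]\).
\end{lemma}

\begin{proof}
Every dense open subset of \(\T\) in \(M[H]\) has a name \(j(F)(a)\) with \(a\in I\) and
\(F\colon V_\kappa\to V_{\kappa+1}\) in \(V\). For fixed \(F\), the dense open sets arising
in this way have a dense intersection \(D_F\in M[H]\). In \(W\) there are at most
\(\kappa^+\) such functions \(F\). Play against the strategy for \(\kappa^+\) steps,
meeting each \(D_F\) in turn. This is possible because every proper initial segment of
the play lies in \(M[H]\).
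\end{proof}

Our construction will start from the following hypothesis.
\begin{equation}\tag{\(*\)}
\parbox{0.85\textwidth}{\(2^\kappa=\kappa^+\); the cardinal \(\lambda\geq\kappa^{++}\) is
regular; \(j\colon V\to M\) has critical point \(\kappa\) and is generated by \(\lambda\);
\(H_\lambda\subseteq M\); and \(j(\ell)(\kappa)=\lambda\) for some
\(\ell\colon\kappa\to\kappa\).}
\end{equation}
It implies that \(\lambda<j(\kappa)\), that \(|j(\kappa)|=\lambda\), and that \(M\) is
closed under \(\kappa\)-sequences. The requirement that \(j\) be generated by \(\lambda\)
can always be arranged if the others hold and \(M\models|H_\lambda|=\lambda\). Indeed, the
elementary substructure \(\set{j(F)(\xi)}{\xi<\lambda}\) of \(M\) includes \(\lambda+1\).
It therefore contains a bijection from \(\lambda\) onto \(H_\lambda\) and includes
\(H_\lambda\), so we can replace \(M\) by its transitive collapse.

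The next lemma is the routine step of forcing GCH at \(\kappa\) and \(\kappa^+\). We
include it for completeness.

\begin{lemma}\label{lem:gch}
If \(\kappa\) is \((\kappa+2)\)-strong, then \((*)\) holds with \(\lambda=\kappa^{++}\) in
a forcing extension.
\end{lemma}

\begin{proof}
Take \(j\colon V\to M\) generated by \(V_{\kappa+2}\subseteq M\); then \(M\) is closed
under \(\kappa\)-sequences. Let \(\P\) be the Easton support iteration using
\(\Add(\gamma^+,1)*\Add(\gamma^{++},1)\) at each inaccessible \(\gamma<\kappa\). Let
\(G*c*d\) be generic for \(\P\) followed by the same two steps at \(\kappa\), which force
\(2^\kappa=\kappa^+\) and \(2^{\kappa^+}=\kappa^{++}\).

The model \(M[G]\) computes \(\Add(\kappa^+,1)\) correctly. Every subset of \(\kappa^+\) in
\(V[G][c]\) has a name coded in \(V_{\kappa+2}\) and so lies in \(M[G][c]\). Hence
\(M[G][c]\) computes \(\Add(\kappa^{++},1)\) correctly as well. As \(d\) adds no subsets of
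\(\kappa^+\), the model \(M[G][c][d]\) contains the \(H_{\kappa^{++}}\) of \(V[G][c][d]\),
and it sees that this set has size \(\kappa^{++}\). The rest of \(j(\P)\) is closed up to
the next inaccessible of \(M\). So Lemma~\ref{lem:tail} lets us lift \(j\) through \(G\),
and Fact~\ref{fact:lift}(2) lets us lift it through \(c*d\). Now take
\(\ell(\gamma)=\gamma^{++}\) and apply the preceding remark.
\end{proof}

\subsection{The construction}

By Lemma~\ref{lem:gch}, Main Theorem~\ref{main:one} is a consequence of the following.

\begin{theorem}\label{thm:core}
Assume \((*)\). There is a forcing extension, preserving all cardinals from \(\kappa\) on,
in which \(\kappa\) is the least measurable cardinal, \(2^\kappa=\lambda\), and some
ultrapower by a normal measure on \(\kappa\) contains \(H_\lambda\).
\end{theorem}

\begin{proof}
Changing \(\ell\) without changing \(j(\ell)(\kappa)\), we may assume that \(\ell(\gamma)\)
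is always a regular cardinal above \(2^\gamma\). By recursion, call \(\gamma\)
\emph{active} if it is Mahlo and \(\ell(\alpha)<\gamma\) for all active \(\alpha<\gamma\).
Since \(\kappa\) is active in \(M\), the active cardinals are unbounded in \(\kappa\). Let
\(\P\) be the Easton support iteration of length \(\kappa\) which at each active
\(\gamma\) forces with
\[
\R(\gamma,\ell(\gamma))*\S_{\ell(\gamma)}*\A(\gamma,\ell(\gamma),\dot X)\,.
\]
Inductively, Fact~\ref{fact:easton} applies. Together with Lemma~\ref{lem:reduced}, it
shows that \(\gamma\) and \(\ell(\gamma)\) are still regular when the last two posets are
used.

Let \(G\subseteq\P\) be generic over \(V\). In \(V[G]\), where \(\kappa\) is inaccessible
and \(2^\kappa=\kappa^+\), put \(\R=\R(\kappa,\lambda)\) and \(\C=\Add(\kappa,\lambda)\).
Let \(r\subseteq\R\) be generic over \(V[G]\), and let
\(g\colon\lambda\times\kappa\to\kappa\) be \(\C\)-generic over \(V[G][r]\). Our model is
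\[
V^*=V[G][r][g]\,.
\]
The poset \(\R\) is \({\leq}\kappa\)-closed and \(\kappa^{++}\)-cc, so \(\C\) is still
\(\Add(\kappa,\lambda)\) in \(V[G][r]\) and is \(\kappa^+\)-cc there. In particular, all
cardinals from \(\kappa\) on are preserved.

\medskip\noindent\emph{No \(\gamma<\kappa\) is measurable in \(V^*\).}
Such a \(\gamma\) would be Mahlo in \(V\). If it is not active, then
\(\gamma\leq\ell(\alpha)\) for some active \(\alpha<\gamma\), and Lemma~\ref{lem:kill}
gives \(2^\alpha\geq\gamma\) in \(V^*\). If it is active, then by the same lemma it is not
measurable after stage \(\gamma\). The remaining forcing is
\({\leq}2^\gamma\)-strategically closed, so it adds no measure on \(\gamma\).

\medskip\noindent\emph{Lifting \(j\) through \(G\).}
In \(M\) we have
\[
j(\P)=\P*\R(\kappa,\lambda)*\S_\lambda*\A(\kappa,\lambda,\dot X)*\dot\T\,.
\]
By Fact~\ref{fact:closure}, \(M[G]\) has the same \(H_\lambda\) as \(V[G]\), and so the
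same \(\R\). By the same fact, \(M[G][r]\) is closed under \(\kappa\)-sequences in
\(V[G][r]\) and has the same \(H_\lambda\), and so the same \(\S_\lambda\).

The model \(M[G][r]\) has fewer than \(j(\kappa)\) dense subsets of \(\S_\lambda\), so
\(V[G][r]\) can list them in length \(\lambda\). Using Lemma~\ref{lem:chain} at limit
stages, build in \(V[G][r]\) a continuous descending \(\lambda\)-sequence meeting them
all. It generates a filter \(K\subseteq\S_\lambda\) generic over \(M[G][r]\). Let \(X\) be
the resulting family of ladders. By Lemma~\ref{lem:chain} once more, \emph{\(X\) is free
in \(V[G][r]\)}.

The poset \(\A=\A(\kappa,\lambda,X)\) is the same in \(M[G][r][K]\) and in \(V[G][r]\). In
the latter model it is equivalent to \(\C\) by Lemma~\ref{lem:cohen}. Thus \(\A\) is
\(\kappa^+\)-cc there, and \(V^*=V[G][r][h]\) for some \(h\subseteq\A\) generic over
\(V[G][r]\). Put \(N=M[G][r][K][h]\). By Fact~\ref{fact:closure}, \(N\) is closed under
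\(\kappa\)-sequences in \(V^*\), and
\begin{equation}\label{eq:capture}
H_\lambda^{V^*}\subseteq N\,.
\end{equation}
The next active cardinal of \(M\) lies above \(\lambda\), so \(\T\) is
\({\leq}\lambda\)-strategically closed in \(N\). Lemma~\ref{lem:tail} provides a filter
\(G_\T\in V^*\) which is \(\T\)-generic over \(N\), and \(j\) lifts to
\(V[G]\to N[G_\T]\).

\medskip\noindent\emph{Lifting \(j\) through \(r\).}
Fact~\ref{fact:lift}(2) applies to \(\R\) and gives, in \(V^*\), a lift
\(j\colon V[G][r]\to N'\) with \(N\subseteq N'\).

\medskip\noindent\emph{Lifting \(j\) through \(g\).}
If \(f'\leq f\) in \(\R\), then \(j(f')(\kappa)\supseteq j(f)(\kappa)\). Hence
\(\bigcup_{f\in r}j(f)(\kappa)\) is a partial function on \(j(\lambda)\times j(\kappa)\).
Let \(g^*\) be obtained from it by overwriting the cells in
\(j[\lambda]\times(\kappa+1)\) as follows:
\[
g^*(j(\xi),\alpha)=g(\xi,\alpha)\quad\text{for }\alpha<\kappa,\qquad
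g^*(j(\xi),\kappa)=\xi\,.
\]
We claim that every maximal antichain of \(j(\C)\) in \(N'\) has a member contained in
\(g^*\).

Write the antichain as \(j(F)(\xi)\), where \(\xi<\lambda\) and \(F\in V[G][r]\) is a
\(\kappa\)-sequence of maximal antichains of \(\C\). These have size at most \(\kappa\),
so \(F\in V[G]\). Work in \(V[G]\), and choose a set
\(y=\set{\zeta_\nu}{\nu<\kappa}\subseteq\lambda\) such that all conditions in these
antichains have domain inside \(y\times\kappa\). Put
\(y_\alpha=\set{\zeta_\nu}{\nu<\alpha}\). For \(p,\sigma\in\C\), let \(p[\sigma]\) be the
result of overwriting \(p\) by \(\sigma\). Call \(p\) \emph{\(\alpha\)-good} if
\begin{center}
for all \(\beta<\ell(\alpha)\) and all
\(\sigma\colon y_\alpha\times(\alpha+1)\to\ell(\alpha)\),\\
the condition \(p[\sigma]\) extends a member of \(F(\beta)\).
\end{center}
To satisfy this for one pair \((\beta,\sigma)\), choose \(q\supseteq p[\sigma]\) extending
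a member of \(F(\beta)\), and pass from \(p\) to \(p\cup(q\setminus\sigma)\). Further
extensions do no harm. There are fewer than \(\kappa\) pairs and \(\C\) is
\({<}\kappa\)-closed, so the \(\alpha\)-good conditions are dense. By the genericity of
\(r\), there is an \(f\in r\) such that \(f(\alpha)\) is \(\alpha\)-good for every
\(\alpha<\kappa\).

Now apply \(j\) and look at \(\alpha=\kappa\), where \(\ell(\alpha)\) becomes \(\lambda\)
and \(y_\alpha\) becomes \(j[y]\). The function
\(\sigma=g^*\rest(j[y]\times(\kappa+1))\) takes values below \(\lambda\), and it belongs
to \(N\) because it has size \(\kappa\). By elementarity, the condition
\((j(f)(\kappa))[\sigma]\) extends some \(q\in j(F)(\xi)\). We have
\(\dom q\subseteq j(y)\times j(\kappa)\). Since \(j(y)\cap j[\lambda]=j[y]\), the cells of
\(j(y)\times j(\kappa)\) overwritten in the definition of \(g^*\) are exactly those in
\(\dom\sigma\). Hence \(q\subseteq g^*\), which proves the claim.

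It follows that the filter \(\set{q\in j(\C)}{q\subseteq g^*}\) is generic over \(N'\). It
contains \(j(p)=j[p]\) for every condition \(p\subseteq g\). So \(j\) lifts, in \(V^*\), to
\(j\colon V^*\to M^*\) with \(j(g)=g^*\).

\medskip\noindent\emph{The lift is a normal ultrapower.}
Every element of \(M^*\) has the form \(j(F)(\xi)\), with \(\xi<\lambda\) and \(F\in V^*\)
a function on \(\kappa\). Put \(g_\xi(\alpha)=g(\xi,\alpha)\). We arranged that
\(j(g_\xi)(\kappa)=\xi\), so
\[
j(F)(\xi)=j(F\circ g_\xi)(\kappa)\,.
\]
Thus \(M^*\) is the ultrapower of \(V^*\) by the normal measure derived from \(j\), and it
contains \(H_\lambda^{V^*}\) by~\eqref{eq:capture}. Finally, \(g\) witnesses
\(2^\kappa\geq\lambda\), while \(2^\kappa\leq|j(\kappa)|=\lambda\).
\end{proof}

For larger \(\lambda\) it remains only to find the function \(\ell\). We use the familiar
least-failure function, which goes back to Menas.

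\begin{proof}[Proof of Main Theorem~\ref{main:two}]
We check that \((*)\) holds in \(V\). First, if \(\theta\geq\kappa^{++}\) is regular and
\(i\) witnesses that \(\kappa\) is \(H_\theta\)-strong, we may assume that
\(i(\kappa)>\theta\), by passing to a finite iterate of \(i\). Otherwise
\(\delta=\sup_ni^n(\kappa)\) would be below \(\theta\) and \(i[\delta]\) would lie in the
target model, contrary to Kunen's theorem~\cite{Kun}. By GCH and the argument following
\((*)\), the ultrapower by the \((\kappa,\theta+1)\)-extender derived from \(i\) is again a
witness sending \(\kappa\) above \(\theta\). This extender has size \(\theta\), and its
ultrapower is closed under \(\kappa\)-sequences.

Choose such an ultrapower \(j\colon V\to M\) for \(\theta=\lambda\), with \(j(\kappa)\) as
small as possible. For regular \(\theta\) with \(\kappa^{++}\leq\theta<\lambda\), the
derived \((\kappa,\theta+1)\)-extender belongs to \(H_\lambda\), and it witnesses in \(M\)
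that \(\kappa\) is \(H_\theta\)-strong. But \(\kappa\) is not \(H_\lambda\)-strong in
\(M\). A witnessing \((\kappa,\lambda+1)\)-extender in \(M\) would also be one in \(V\),
since \(M\) contains \(H_\lambda\) and is closed under \(\kappa\)-sequences, and it would
send \(\kappa\) below \((\lambda^+)^M<j(\kappa)\).

Let \(\ell(\gamma)\) be the least regular \(\theta\) with \(\gamma^{++}\leq\theta<\kappa\)
such that \(\gamma\) is not \(H_\theta\)-strong, or \(0\) if there is none. Then
\(j(\ell)(\kappa)=\lambda\). The remark following \((*)\) now gives \((*)\), and
Theorem~\ref{thm:core} applies.
\end{proof}

Habi\v{c} and Honz\'{\i}k ask whether \(\lambda\) can be any cardinal of cofinality above
\(\kappa\). Main Theorem~\ref{main:two} covers all regular \(\lambda\geq\kappa^{++}\). Our
use of \(\S_\lambda\) depends on regularity, so the remaining case is not settled here.

\begin{question}[\cite{HH}]
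Does Main Theorem~\ref{main:two} hold for singular \(\lambda\) of cofinality above
\(\kappa\)?
\end{question}

\begin{thebibliography}{99}

\bibitem{AS1} A.~W. Apter and S.~Shelah, \emph{Menas' result is best possible}, Trans.
Amer. Math. Soc. \textbf{349} (1997), 2007--2034.

\bibitem{AS2} A.~W. Apter and S.~Shelah, \emph{On the strong equality between
supercompactness and strong compactness}, Trans. Amer. Math. Soc. \textbf{349} (1997),
103--128.

\bibitem{BZ} T.~Benhamou and J.~Zhang, \emph{Transferring compactness}, arXiv:2307.06910.

\bibitem{BK} O.~Ben-Neria and E.~Kaplan, \emph{A Kunen-like model with a critical failure
of the continuum hypothesis}, arXiv:2412.05493.

\bibitem{BS} Y.~Ben Shalom, \emph{On the Woodin construction of failure of GCH at a
measurable cardinal}, arXiv:1706.08143.

\bibitem{Cum93} J.~Cummings, \emph{Strong ultrapowers and long core models}, J. Symbolic
Logic \textbf{58} (1993), 240--248.

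\bibitem{Cum10} J.~Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook
of Set Theory, Springer, 2010, pp.~775--883.

\bibitem{FM} S.-D. Friedman and M.~Magidor, \emph{The number of normal measures}, J.
Symbolic Logic \textbf{74} (2009), 1069--1080.

\bibitem{Gol} M.~Golshani, \emph{Woodin's surgery method}, arXiv:1501.02564.

\bibitem{HH} M.~E. Habi\v{c} and R.~Honz\'{\i}k, \emph{Capturing sets of ordinals by
normal ultrapowers}, Ann. Pure Appl. Logic \textbf{174} (2023), 103261.

\bibitem{Hon} R.~Honz\'{\i}k, \emph{A Laver-like indestructibility for hypermeasurable
cardinals}, Arch. Math. Logic \textbf{58} (2019), 275--287.

\bibitem{Kun} K.~Kunen, \emph{Elementary embeddings and infinitary combinatorics}, J.
Symbolic Logic \textbf{36} (1971), 407--413.

\end{thebibliography}
\end{document}
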